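\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\pol}{\mathrm{pol}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Homotopy theory of free 2-categories]{Homotopy theory of free 2-categories: pasting and polygraphic homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Guetta's bubble-free conjecture: the polygraphic and singular homologies of a free strict $2$-category agree if and only if its identity $1$-cells have no non-trivial endomorphisms. We show that the same condition characterizes the free $2$-categories which remain free as $(\infty,2)$-categories. For arbitrary generators, the spaces of $2$-cells of the free $(\infty,2)$-category are aspherical, and their fundamental groups are subgroups of braid groups. We also prove that the two homologies of any strict $\omega$-category agree up to degree $3$, and that the bubble-free criterion fails for $3$-categories.
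\end{abstract}

\maketitle

\section{Introduction}

In this paper, we compare free strict higher categories with the weak ones built on the same generators. We use this comparison to settle two problems on polygraphic homology.

A strict $\omega$-category $C$ has two homologies. Its \emph{singular homology} $H^{\sing}_*(C)$ is that of its Street nerve. Its \emph{polygraphic homology} $H^{\pol}_*(C)$, due to M\'etayer \cite{met}, is computed by abelianizing a free resolution. There is a canonical map
$$H^{\sing}_*(C)\longrightarrow H^{\pol}_*(C),$$
and $C$ is \emph{homologically coherent} if this map is an isomorphism. The two homologies agree for monoids \cite{lm} and, more generally, for categories \cite{gu1}. They differ for the $2$-category $\BB^2\mathbb N$ freely generated by an object and an endomorphism of its identity, whose nerve is a $K(\mathbb Z,2)$.

A \emph{bubble} in a $2$-category is a non-identity $2$-cell $1_x\Rightarrow 1_x$. Guetta computed the homotopy type of several families of free $2$-categories in \cite{gu2}. He conjectured that a free $2$-category without bubbles is homologically coherent. We prove this, together with its homotopical explanation.

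A free $2$-category $C$ has a \emph{presentation complex}, with one $k$-cell for each generator of dimension $k$. Its generators also span a free $(\infty,2)$-category $\F(C)$, see Definition \ref{free}. There is a comparison map $\chi\colon\F(C)\to\nu C$, where $\nu C$ is $C$ regarded as an $(\infty,2)$-category.

\begin{thm}\label{main}
For a free $2$-category $C$, the following statements are equivalent:
\begin{enumerate}
\item $C$ has no bubbles.
\item $\chi\colon\F(C)\to\nu C$ is an equivalence of $(\infty,2)$-categories.
\item The nerve of $C$ is weakly equivalent to its presentation complex.
\item $C$ is homologically coherent.
\item $H_4^{\sing}(C)=0$.
\end{enumerate}
\end{thm}

The implication (1) $\Rightarrow$ (4) is Guetta's conjecture. The implication (1) $\Rightarrow$ (2) is a pasting theorem. It says that a diagram in an $(\infty,2)$-category, given only on the generators of $C$, extends to $C$ in an essentially unique way. For Power's pasting schemes \cite{power}, this was proved by Columbus \cite{col} and by Hackney, Ozornova, Riehl, and Rovelli \cite{horr}. Campion \cite{cam} proved a version in all dimensions under loop-freeness hypotheses. Theorem \ref{main} allows directed cycles, and generators whose source or target is an identity, such as units and counits. Its hypothesis is moreover necessary.

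We actually compute $\F(C)$ without any hypothesis on bubbles.

\begin{thm}\label{kpi1}
Let $C$ be a free $2$-category and let $f,g$ be parallel $1$-cells. The components of the space of $2$-cells from $f$ to $g$ in $\F(C)$ correspond to the $2$-cells $\varphi\colon f\Rightarrow g$ in $C$. If $\varphi$ is a composite of $n$ generators, its component is a $K(G,1)$ for a subgroup $G$ of the braid group $\Br_n$.
\end{thm}

The group $G$ is described in Proposition \ref{group}. For $C=\BB^2\mathbb N$ it is the whole braid group.

\bigskip

It is shown in \cite{gu2} that the canonical map is always an isomorphism in degrees $0$ and $1$, and degrees $2$ and $3$ are left open. The following result answers this question.

\begin{thm}\label{low}
For any strict $\omega$-category $C$, the map $H^{\sing}_j(C)\to H^{\pol}_j(C)$ is an isomorphism for $j\leq 3$ and an epimorphism for $j=4$.
\end{thm}

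The range of isomorphisms is optimal because of $\BB^2\mathbb N$. One may ask whether Theorem \ref{main} extends to higher dimensions. It does not, even if identities are excluded from the boundaries of all generators.

\begin{prop}\label{three}
There is a finite free $3$-category $C$, with no generator having an identity as source or target, such that $H_5^{\sing}(C)\cong\mathbb Z$ and $H_5^{\pol}(C)=0$.
\end{prop}

We do not characterize the homologically coherent free $n$-categories for $n\geq3$.

\bigskip

Our first step uses a filtration as in Muro's change of base theorem for operads \cite[\S4]{muro}, which builds on \cite{ss}. He studies a comparison map $\chi$ on cellular objects by filtering each cell attachment with push-out products of the attaching cofibration. We decompose $\F(C)$ in this way, and the push-out products assemble into cubical complexes. A second cellular induction, now over cubes, computes their mapping spaces as complexes of permutohedra. In Muro's setting the two sides of $\chi$ have matching filtrations. Here the interchange law collapses the strict side, and the permutohedra measure this collapse.

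Several ingredients have a history. The cubical complexes are those of Squier \cite{sok} and of the theory of diagram groups \cite{farley}. Cube chains were used to model directed path spaces in \cite{zi,pz}. The proof of asphericity follows the pattern of the classical one for Artin groups \cite{deligne,salvetti}, phrased in the Morse theory of \cite{bb}. The termination statement in Lemma \ref{termination} is due to Delpeuch and Vicary \cite{dv}, and we include a short proof.

The paper is organized in two parts, each opening with a background section. Sections \ref{back}--\ref{bubbles} deal with $\F(C)$. Sections \ref{homology}--\ref{dim3} deal with homology. We assume familiarity with model categories \cite{hovey} and quasi-categories \cite{htt}. For strict higher categories we refer to \cite{book}.

\section{Free higher categories}\label{back}

We here fix notation. All $\omega$-categories and $n$-categories are strict, and compositions are written in diagrammatic order.

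Let $D_m$ be the $\omega$-category generated by an $m$-cell and let $\partial D_m$ be its boundary. Given an $\omega$-category $C$, we denote by $C_m\subset C$ the $m$-category of cells of dimension $\leq m$. We say that $C$ is \emph{free} if each $C_m$, $m\geq1$, is a push-out of $C_{m-1}$ along a coproduct of copies of $\partial D_m\subset D_m$. The attached cells are the \emph{$m$-generators}. For a commutative monoid $A$, the $m$-category $\BB^mA$ has $A$ as its set of $m$-cells and a single cell in each lower dimension.

The $1$-cells of a free $2$-category $C$ are paths of $1$-generators. We write $|u|$ for the length of a path $u$. The \emph{length} of a $2$-cell is its image under the $2$-functor $C\to\BB^2\mathbb N$ sending all $2$-generators to $1$. Only identities have length $0$.

We model $(\infty,2)$-categories by categories enriched in simplicial sets with the Joyal model structure, as in \cite{horr}. They form a model category by \cite[Proposition A.3.2.4]{htt}. An enriched functor which is bijective on objects is a weak equivalence if and only if it is a Joyal equivalence on all hom-objects. Let $\Sigma S$ be the enriched category with objects $0,1$ and with the simplicial set $S$ as its only non-trivial hom-object. The functor $\Sigma$ takes inclusions to cofibrations.

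Taking nerves of hom-categories sends a $2$-category $C$ to an enriched category $\nu C$. The functor $\nu$ has a left adjoint $h$, which takes homotopy categories of hom-objects. Notice that $\nu(\partial D_2)=\Sigma\partial\Delta^1$ and $\nu(D_2)=\Sigma\Delta^1$.

\begin{defn}\label{free}
Given a free $2$-category $C$, we define $\F(C)$ by the following push-out of enriched categories, where $\alpha$ runs over the $2$-generators,
\begin{equation}\label{push}
\vcenter{\xymatrix{\coprod_\alpha\Sigma\partial\Delta^1\ar[r]\ar[d]\ar@{}[rd]|{\text{push}}&\coprod_\alpha\Sigma\Delta^1\ar[d]\\
\nu C_1\ar[r]&\F(C).}}
\end{equation}
We denote by $\chi\colon\F(C)\to\nu C$ the induced map.
\end{defn}

The square \eqref{push} is a homotopy push-out, since its top arrow is a cofibration and its objects are cofibrant. Thus $\F(C)$ is the $(\infty,2)$-category freely generated by the generators of $C$. As $h$ preserves push-outs, $h\F(C)=C$ and $\chi$ is the unit of the adjunction. A \emph{space of $2$-cells} of $\F(C)$ is a derived mapping space of a hom-object $\F(C)(x,y)$.

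The \emph{classifying space} $B\mathcal A$ of a simplicially enriched category is the diagonal of its bisimplicial nerve. The classifying space $BC$ of an $n$-category is defined inductively as that of the enriched category with hom-objects $B(C(x,y))$. This functor preserves products. For $n=2$ we have $BC=B\nu C$.

\section{Cell attachments}

In this section we decompose $\F(C)$ into cubes and we describe its spaces of $2$-cells combinatorially. We fix a free $2$-category $C$.

A \emph{precubical set} is a presheaf on the category $\square$ of cubes $[1]^k$ and face inclusions. The \emph{triangulation} functor $T$ preserves colimits and sends $[1]^k$ to $(\Delta^1)^k$.

\begin{defn}
A \emph{step of width $k$} is a formal horizontal composite
$$u_0\,\alpha_1\,u_1\cdots\alpha_k\,u_k,$$
where the $u_i$ are $1$-cells and the $\alpha_i$ are $2$-generators. The steps from an object $x$ to an object $y$ are the cubes of a precubical set $K(x,y)$. The two faces in direction $i$ replace $\alpha_i$ with its source $s\alpha_i$ and with its target $t\alpha_i$.
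\end{defn}

\begin{lem}\label{cubes}
There are isomorphisms $\F(C)(x,y)\cong TK(x,y)$.
\end{lem}

\begin{proof}
The push-out \eqref{push} is computed degreewise. In degree $m$, it is the free category on the $1$-generators and on the pairs $(\alpha,e)$, with $e\colon[m]\to[1]$ monotone and non-constant. Hence any $m$-simplex of $\F(C)(x,y)$ can be uniquely written as
$$u_0(\alpha_1,e_1)u_1\cdots(\alpha_k,e_k)u_k.$$
Filter by the number $k$ of pairs. The tuples $(e_1,\dots,e_k)$ are the $m$-simplices of $(\Delta^1)^k$ outside the source of the push-out product $(\partial\Delta^1\subset\Delta^1)^{\odot k}$. A simplicial operator which makes $e_i$ constant replaces $(\alpha_i,e_i)$ with $s\alpha_i$ or $t\alpha_i$. Therefore, stage $k$ is a push-out of stage $k-1$ along copies of this push-out product, one for each step of width $k$. The attaching maps are those of the skeletal filtration of $TK(x,y)$.
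\end{proof}

\begin{defn}
A \emph{chain} from $f$ to $g$ in a precubical set $K$ is a sequence of cubes of positive dimension $(c_1,\dots,c_r)$ such that the final vertex of each cube is the initial vertex of the next one, starting at $f$ and ending at $g$. We allow $r=0$ if $f=g$.

Given a $k$-cube $c$ and an ordered partition $A=(A_1,\dots,A_s)$ of $\{1,\dots,k\}$ into non-empty sets, we define a chain $cA$ with $s$ terms. Its $j^{\text{th}}$ term is the face of $c$ whose coordinates are free on $A_j$, equal to $1$ on the preceding blocks, and equal to $0$ on the following ones.

Chains from $f$ to $g$ form a category $\Ch_K(f,g)$. A morphism with target $(c_1,\dots,c_r)$ is a tuple of ordered partitions $(A^1,\dots,A^r)$, and its source is the concatenation of the chains $c_jA^j$. Composition is given by refinement of partitions.
\end{defn}

\begin{lem}\label{chains}
The derived mapping space of $TK$ from $f$ to $g$ is weakly equivalent to the nerve of $\Ch_K(f,g)$.
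\end{lem}

\begin{proof}
In this proof, simplicial categories carry the model structure with Kan--Quillen equivalences on hom-objects. Derived mapping spaces are the hom-objects of $\mathfrak C TK$, where $\mathfrak C$ is the left Quillen equivalence of \cite[Theorem 2.2.5.1]{htt}. Let $\Pi K$ be the simplicial category whose hom-objects are the nerves of the categories $\Ch_K(f,g)$, with composition given by concatenation.

Let $P_k$ be the poset of ordered partitions of $\{1,\dots,k\}$, with the trivial partition as maximum $\top$. In degree $m$, the category $\Pi K$ is free on the pairs formed by a $k$-cube, $k\geq1$, and a sequence $A^0\leq\dots\leq A^m=\top$ in $P_k$. Hence $\Pi$ preserves colimits. Moreover, it takes the attachment of a $k$-cube, $k\geq 1$, to a push-out along $\Sigma$ of the inclusion of nerves $P_k\setminus\{\top\}\subset P_k$. Thus both $\Pi$ and $\mathfrak CT$ preserve colimits and take boundary inclusions of cubes to cofibrations. Their restrictions to the direct category $\square$ are therefore cofibrant diagrams.

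Both restrictions have a weak equivalence to the diagram of posets $[1]^k$. For $\mathfrak CT$ this is the counit of the Quillen equivalence. For $\Pi$ it holds because any non-empty category of chains in a standard cube has a final object. Factor the map from the coproduct of the two restrictions to the diagram of posets as a cofibration followed by a trivial fibration. The middle term extends to a colimit-preserving functor $Z$, and we obtain natural maps
$$\mathfrak CTK\longrightarrow ZK\longleftarrow\Pi K.$$
They are weak equivalences on cubes. Hence they are weak equivalences for all $K$, by induction on skeleta and the cube lemma \cite[Lemma 5.2.6]{hovey}. The two images of a vertex of $K$ are equivalent in $ZK$, by the case of the $0$-cube.
\end{proof}

We also record two consequences of \eqref{push} for classifying spaces.

\begin{lem}\label{classifying}
The space $B\F(C)$ is weakly equivalent to the presentation complex of $C$, and $H_3(BC)=0$.
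\end{lem}

\begin{proof}
The inclusion of a graph in the nerve of its free category is a weak equivalence \cite{dk}. In each simplicial degree, \eqref{push} is a square of free categories whose horizontal arrows adjoin the same set of free morphisms. Its nerve is therefore a homotopy push-out. Taking diagonals, $B$ sends \eqref{push} to a homotopy push-out. This proves the first claim, since $B\Sigma\partial\Delta^1$ is a circle and $B\Sigma\Delta^1$ is contractible.

For any simplicial set $S$, the map from $S$ to the nerve of its homotopy category is $2$-connected. Indeed, after an inner anodyne extension we can suppose that $S$ is a quasi-category. The map then has the right lifting property with respect to $\partial\Delta^j\subset\Delta^j$ for $j\leq2$. So it factors as an attachment of simplices of dimension $\geq3$ followed by a trivial fibration.

In particular, $\chi$ is $2$-connected on hom-objects. The $p^{\text{th}}$ column of a bisimplicial nerve is a coproduct of $p$-fold products of hom-objects. Hence $\chi$ induces an isomorphism on column $0$ and $2$-connected maps on the other columns. The spectral sequence of the columns shows that $H_3(B\F(C))\to H_3(BC)$ is onto, and the source vanishes by the first claim.
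\end{proof}

\section{Spaces of 2-cells and braids}\label{braids}

In this section we prove Theorem \ref{kpi1}. We fix $1$-cells $f,g\colon x\to y$ and $n\geq1$. Morphisms of chains preserve the sum of the widths of their steps. Let $M$ be the nerve of the full subcategory of $\Ch_{K(x,y)}(f,g)$ on the chains of total width $n$.

We need the following results of Garside \cite{garside}, see also \cite{deligne}. The positive braid monoid $\Br_n^+$, given by Artin's presentation on $\sigma_1,\dots,\sigma_{n-1}$, embeds in $\Br_n$. Any two positive braids have a least common right multiple $\beta\vee\gamma$. A permutation $\pi$ has a lift $\tilde\pi\in\Br_n^+$, defined by any reduced expression. For $I\sub\{1,\dots,n-1\}$, let $\mathfrak S_I$ be the group generated by the transpositions $(i,i+1)$, $i\in I$. Then $\Delta_I=\bigvee_{i\in I}\sigma_i$ is the lift of the longest element of $\mathfrak S_I$, and it is a right multiple of $\tilde\pi$ for all $\pi\in\mathfrak S_I$.

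\begin{defn}
A \emph{word} $w$ is a chain of $n$ steps of width $1$. Write its $i^{\text{th}}$ step as $l_i\alpha_ir_i$ and call $p_i=|l_i|$ its \emph{offset}. We define
$$E(w)=\{\,i\;;\;1\leq i<n,\ p_{i+1}\geq p_i+|t\alpha_i|\,\}.$$
If $i\in E(w)$, there is a unique step $l_i\alpha_i\,u\,\alpha_{i+1}r_{i+1}$ of width $2$ which yields steps $i$ and $i+1$ when its left generator is performed first. We denote by $w\sigma_i$ the word obtained by performing its right generator first instead. The passage from $w$ to $w\sigma_i$ is an \emph{exchange}. If $i\notin E(w)$, then $w\sigma_i$ is undefined.
\end{defn}

In $w\sigma_i$, the generator $\alpha_i$ keeps its offset, the offset of $\alpha_{i+1}$ becomes $p_{i+1}-|t\alpha_i|+|s\alpha_i|$, and all other steps are unchanged.

Given a chain, performing each of its steps from left to right yields a word $w$. Let $I$ be the set of those $i$ such that steps $i$ and $i+1$ of $w$ come from the same step of the chain. Then $I\subset E(w)$. Conversely, if $i,i+1,\dots,j-1\in E(w)$, then each of $\alpha_{i+1},\dots,\alpha_j$ acts to the right of the target of the previous generator, so steps $i,\dots,j$ come from a unique step. We can therefore identify chains with pairs $(w,I)$ such that $I\subset E(w)$.

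The words which refine $(w,I)$ are the $w\tilde\pi$, $\pi\in\mathfrak S_I$. Indeed, following a reduced expression of $\pi$, we only swap consecutive generators of the same step when the left one comes first, and such a swap is an exchange. The morphisms with target $(w,I)$ are
\begin{equation}\label{faces}
(w\tilde\pi,J)\longrightarrow(w,I),\qquad J\subset I,\quad \pi\in\mathfrak S_I\text{ of minimal length in }\pi\mathfrak S_J.
\end{equation}
They correspond to the faces of a product of permutohedra. Under composition the permutations multiply and their lengths add, so their lifts also multiply.

\begin{lem}\label{action}
Exchanges define a partial right action of $\Br_n^+$ on words, i.e.~the existence and the value of $w\beta$ do not depend on the expression of $\beta$ in the $\sigma_i$. Moreover, if $w\beta$ and $w\gamma$ are defined then so is $w(\beta\vee\gamma)$.
\end{lem}

\begin{proof}
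The relation $\sigma_i\sigma_j=\sigma_j\sigma_i$, $|i-j|\geq2$, involves disjoint pairs of steps. For the braid relation, take $i=1$ to simplify notation.

Suppose that $w\sigma_1\sigma_2\sigma_1$ is defined. Then $1\in E(w)$. The first two exchanges add the same integer to the offsets of $\alpha_2$ and $\alpha_3$, so the existence of the third one says that $2\in E(w)$. Suppose that $w\sigma_2\sigma_1\sigma_2$ is defined. Then $2\in E(w)$. The first two exchanges preserve the offsets of $\alpha_1$ and $\alpha_2$, so the existence of the third one says that $1\in E(w)$. Conversely, if $1,2\in E(w)$ then the first three steps come from a step of width $3$. Both expressions are then defined, and both perform this step from right to left.

For the last claim we argue by induction on the length of $\mu=\beta\vee\gamma$. We can suppose that $\beta=\sigma_i\beta'$ and $\gamma=\sigma_j\gamma'$. Since $i,j\in E(w)$, the braid $\delta=\sigma_i\vee\sigma_j$ is defined on $w$. The induction hypothesis for $\beta'$ and $\sigma_i^{-1}\delta$ at $w\sigma_i$ shows that $w(\beta\vee\delta)$ is defined. Similarly, $w(\gamma\vee\delta)$ is defined. We conclude by applying it to $\delta^{-1}(\beta\vee\delta)$ and $\delta^{-1}(\gamma\vee\delta)$ at $w\delta$, whose least common multiple is $\delta^{-1}\mu$.
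\end{proof}

\begin{prop}\label{group}
The component of $M$ containing a word $w$ is a $K(G_w,1)$, where
$$G_w=\{\,\beta\gamma^{-1}\;;\;\beta,\gamma\in\Br_n^+,\ w\beta\text{ and }w\gamma\text{ are defined and equal}\,\}\subset\Br_n.$$
\end{prop}

\begin{proof}
Consider the triples $(w,b,I)$ with $(w,I)$ a chain and $b\in\Br_n$. Each morphism \eqref{faces} lifts to a morphism $(w\tilde\pi,b\tilde\pi,J)\to(w,b,I)$. This defines a poset whose nerve is a principal $\Br_n$-covering of $M$, with the group acting by left multiplication on $b$. The elements below $(w,b,I)$ form the face poset of a product of permutohedra. Hence this nerve is the barycentric subdivision of a regular CW-complex $\widehat M$ whose cells are such products.

The vertices of $\widehat M$ are the pairs $(w,b)$. We order them by $(w,b)\preceq(w\beta,b\beta)$, for $\beta\in\Br_n^+$ defined on $w$. The cell $(w,b,I)$ has a first vertex $(w,b)$ and a last vertex $(w\Delta_I,b\Delta_I)$. The endpoints of an edge are comparable, and two vertices with a common lower bound have a common upper bound by Lemma \ref{action}. Therefore the vertices of each component form a directed set.

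For a vertex $z$, let $X^z$ be the subcomplex of cells whose last vertex is $\preceq z$. Each component of $\widehat M$ is a directed union of such subcomplexes. We claim that $X^z$ is contractible.

If $v=(w,b)\preceq z$, there is a unique $\beta\in\Br_n^+$ with $z=(w\beta,b\beta)$. We call its length the \emph{height} of $v$. Let $X_k\subset X^z$ be the subcomplex of cells whose first vertex has height $\leq k$, so $X_0=\{z\}$. Let $v$ have height $k\geq1$, and let $I_v\neq\varnothing$ be the set of those $i$ such that $\sigma_i$ is a left divisor of $\beta$. By Lemma \ref{action}, $(w,b,I)$ is a cell of $X^z$ if and only if $\Delta_I$ is a left divisor of $\beta$, that is, if and only if $I\subset I_v$. These cells are the faces containing $v$ of the polytope $(w,b,I_v)$, which has positive dimension. Its other faces lie in $X_{k-1}$.

Thus $X_k$ is obtained from $X_{k-1}$ by attaching one polytope for each $v$ of height $k$, along the union of its faces which miss $v$. That union is a ball, since radial projection from $v$ identifies it with the vertex figure. Hence $X_{k-1}\subset X_k$ is a homotopy equivalence, and the claim follows.

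The components of $\widehat M$ are therefore contractible. So the component of $w$ in $M$ is aspherical, and its fundamental group is the stabilizer of the component of $(w,1)$. By directedness, $b$ is in this stabilizer if and only if $(w\beta,\beta)=(w\gamma,b\gamma)$ for some positive braids $\beta$ and $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kpi1}]
The claim on components follows from $h\F(C)=C$. By Lemmas \ref{cubes} and \ref{chains}, the space of $2$-cells from $f$ to $g$ is the nerve of $\Ch_{K(x,y)}(f,g)$, and the component of $\varphi$ consists of the chains with composite $\varphi$. If $n=0$ it is a point. Otherwise Proposition \ref{group} applies.
\end{proof}

\section{Pasting without bubbles}\label{bubbles}

In this section we prove the implication (1) $\Rightarrow$ (2) of Theorem \ref{main}.

We draw a word as a string diagram in a rectangle, with its source at the top. There is one \emph{node} for each step, and the nodes are placed from top to bottom in their order. Each \emph{wire} is labelled by a $1$-generator and runs downwards, from a node or the top side to a node or the bottom side. An exchange swaps the heights of two consecutive nodes and preserves the underlying graph. We can therefore follow nodes and wires along a sequence of exchanges. A node is \emph{anchored} if a path of wires joins it to the top or the bottom side.

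\begin{lem}\label{anchored}
If $C$ has no bubbles, all nodes of any word are anchored.
\end{lem}

\begin{proof}
Otherwise the diagram has a connected component $\Gamma$ which contains a node and does not meet the sides. Erase everything else. Each side of a wire of $\Gamma$ is labelled by an object of $C$, determined by its $1$-generator. Each corner at a node is also labelled by an object, determined by its $2$-generator. These labels agree whenever a side of a wire meets a corner.

Since $\Gamma$ is a connected plane graph, each of its faces is bounded by a single closed walk. Hence all sides and corners adjacent to a face have the same label. It follows that the wires of $\Gamma$ crossing any horizontal line are composable, and that $\Gamma$, read from top to bottom, is itself a word. Its source and target are the identity of the label of the unbounded face. Its composite has positive length, so it is a bubble.
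\end{proof}

\begin{lem}\label{termination}
A word all of whose nodes are anchored admits no infinite sequence of exchanges.
\end{lem}

\begin{proof}
Fix a finite sequence of exchanges. Let $N(v,a)$ be the number of times that the nodes $v$ and $a$ are exchanged with each other, with $N(v,v)=0$.

Let $e$ be a wire from a node $a$ to a node $b$. These two nodes are never exchanged. Any other node $v$ is in one of four states: above $a$, below $b$, or at an intermediate height and either left or right of $e$. The state only changes when $v$ is exchanged with $a$ or $b$. In an exchange, the upper node lies to the left of the lower one. So the only possible transitions are
$$\text{above}\xrightarrow{\ a\ }\text{left}\xrightarrow{\ b\ }\text{below}\xrightarrow{\ b\ }\text{right}\xrightarrow{\ a\ }\text{above},$$
where the label is the node exchanged with $v$. Therefore $|N(v,a)-N(v,b)|\leq2$. This also holds for $v=a,b$.

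If $e$ goes from the top side to $b$, only the two transitions labelled $b$ are available, so $N(v,b)\leq2$. Similarly, $N(v,a)\leq2$ if $e$ goes from $a$ to the bottom side. Following a path from a node $a$ to one of the sides, we obtain $N(v,a)\leq2n$ for all $v$, where $n$ is the number of nodes. This bounds the length of the sequence.
\end{proof}

\begin{prop}\label{pasting}
If $C$ has no bubbles, $\chi\colon\F(C)\to\nu C$ is a weak equivalence.
\end{prop}

\begin{proof}
By the two previous lemmas, each component of $M$ contains a word $w$ with $E(w)=\varnothing$. The only positive braid defined on $w$ is the trivial one, so $G_w=1$ and the component is contractible by Proposition \ref{group}. Hence the derived mapping spaces of $\F(C)(x,y)$ are homotopy discrete. This means that the map from $\F(C)(x,y)$ to the nerve of its homotopy category $C(x,y)$ is a Joyal equivalence.
\end{proof}

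\section{The two homologies}\label{homology}

We here recall the definitions needed for the remaining proofs. See \cite{gu2,book} for details.

The $k$-simplices of the \emph{Street nerve} $NC$ are the $\omega$-functors $O_k\to C$, where $O_k$ is the $k^{\text{th}}$ oriental \cite{street}. This is a free $k$-category with a single $k$-generator. A $k$-simplex, $k\geq1$, is \emph{thin} if it sends that generator to an identity. We set $H_*^{\sing}(C)=H_*(NC)$. We will use the following two theorems.
\begin{itemize}
\item For an $n$-category $C$, the spaces $NC$ and $BC$ are naturally weakly equivalent. See \cite{bc} for $n=2$ and \cite{am} in general.
\item Any simplicial map $NC\to NC'$ which preserves thin simplices is induced by a unique $\omega$-functor $C\to C'$. This is part of Verity's theorem \cite{verity}.
\end{itemize}

The \emph{abelianization} $\lambda C$ is the chain complex generated in degree $m$ by the $m$-cells, modulo the relations which identify composites with sums. The differential is target minus source. For an abelian group $A$, the $\omega$-functors $C\to\BB^mA$ correspond to the chain maps $\lambda C\to A[m]$. If $C$ is free, $(\lambda C)_m$ is free on the $m$-generators. The complex $\lambda O_k$ is the normalized chain complex of $\Delta^k$. Evaluation of simplices on top generators thus defines a natural map from normalized chains,
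$$c\colon C_*(NC)\longrightarrow\lambda C.$$

Any $C$ has a \emph{resolution} $P\to C$, i.e.~a trivial fibration of the folk model structure with free source. The map $NP\to NC$ is then a trivial fibration of simplicial sets. By definition $H_*^{\pol}(C)=H_*(\lambda P)$, and the canonical map is
$$H_*(NC)\cong H_*(NP)\xrightarrow{\ c_*\ }H_*(\lambda P).$$
If $C$ is free we can take $P=C$.

\section{Comparison of homologies}

In this section we prove Theorem \ref{low} and complete the proof of Theorem \ref{main}. We again proceed by induction on cell attachments.

\begin{lem}\label{hurewicz}
Let $C$ be a free $\omega$-category and $m\geq1$. Then $H_j(NC_m,NC_{m-1})=0$ for $j<m$, and $c$ induces an isomorphism $H_m(NC_m,NC_{m-1})\cong(\lambda C)_m$.
\end{lem}

\begin{proof}
All simplices of $NC_m$ of dimension $<m$ lie in $NC_{m-1}$. This proves the first claim. It also shows that, for any abelian group $A$, the group $\Hom(H_m(NC_m,NC_{m-1}),A)$ consists of the normalized $m$-cocycles on $NC_m$ which vanish on $NC_{m-1}$.

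Such a cocycle is a simplicial map $NC_m\to N\BB^mA$. In the target, all simplices of positive dimension $\neq m$ are thin, and an $m$-simplex is thin if and only if its value in $A$ is zero. A thin $m$-simplex of $NC_m$ sends all generators of $O_m$ into $C_{m-1}$, so the cocycle vanishes on it. Hence the map preserves thin simplices. By Verity's theorem, it comes from a unique $\omega$-functor $C_m\to\BB^mA$, i.e.~from a unique homomorphism $(\lambda C)_m\to A$. We have shown that $c$ induces a bijection on $\Hom(-,A)$ for all $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{low}]
We can suppose that $C$ is free. It is enough to show that the mapping cone of $c$ has no homology in degrees $\leq4$. The subcategories $C_m$ define an exhaustive filtration of this cone. Stage $0$ is acyclic. For $m\geq1$, the quotient $Q_m$ of stage $m$ by stage $m-1$ is the cone of
$$C_*(NC_m,NC_{m-1})\longrightarrow(\lambda C)_m[m].$$
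By Lemma \ref{hurewicz},
$$H_{j+1}(Q_m)\cong\begin{cases}0,&j\leq m,\\ H_j(NC_m,NC_{m-1}),&j>m.\end{cases}$$
For $m\geq3$, this vanishes when $j+1\leq4$. The complex $Q_1$ is acyclic, since $NC_1$ is weakly equivalent to a graph. For the same reason,
$$H_4(Q_2)\cong H_3(NC_2,NC_1)\cong H_3(NC_2),$$
which is zero by Lemma \ref{classifying}. Hence no $Q_m$ has homology in degrees $\leq4$, and we are done.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication (1) $\Rightarrow$ (2) is Proposition \ref{pasting}.

Assume (2). Joyal equivalences are weak homotopy equivalences, so $\chi$ induces a weak equivalence $B\F(C)\to BC$. Now (3) follows from Lemma \ref{classifying}.

Assume (3). Both homologies vanish in degrees $\geq3$, and the canonical map is an isomorphism in the remaining degrees by Theorem \ref{low}. This proves (4).

The implication (4) $\Rightarrow$ (5) holds because $\lambda C$ is concentrated in degrees $\leq2$.

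Finally, suppose that $C$ has a bubble, of length $k\geq1$. The bubble and the length define $2$-functors
$$\BB^2\mathbb N\longrightarrow C\longrightarrow\BB^2\mathbb N$$
whose composite is multiplication by $k$. This composite induces multiplication by $k^2$ on $H_4(K(\mathbb Z,2))=\mathbb Z$. Hence $H_4^{\sing}(C)\neq0$, which proves (5) $\Rightarrow$ (1).
\end{proof}

\section{Failure in dimension three}\label{dim3}

Here we prove Proposition \ref{three}. The example comes from a push-out product which is an isomorphism of strict categories, although it is homotopically non-trivial. We write $D=D_2$, with objects $0,1$ and generating $2$-cell $\theta\colon f_0\Rightarrow f_1$. Composition along $j$-cells is denoted by $*_j$.

\begin{lem}\label{collapse}
The push-out product $(\partial D\subset D)^{\odot2}$, formed in $\omega$-categories with the cartesian product, is an isomorphism.
\end{lem}

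\begin{proof}
Consider $\omega$-functors on $D\times\partial D$ and $\partial D\times D$ which agree on $\partial D\times\partial D$, and denote both by $G$. The only non-identity cell of $D\times D$ where $G$ is not defined is $(\theta,\theta)$. It has four non-trivial decompositions,
$$(\theta,f_0)*_1(f_1,\theta),\quad(f_0,\theta)*_1(\theta,f_1),\quad(\theta,0)*_0(1,\theta),\quad(0,\theta)*_0(\theta,1).$$
Any other composable pair is a composition with an identity, or lies in one of the two given subcategories. So $G$ has a unique extension provided the four decompositions yield the same value. By the interchange law in the target,
\begin{align*}
G(\theta,0)*_0G(1,\theta)&=\bigl(G(\theta,0)*_0G(1,f_0)\bigr)*_1\bigl(G(f_1,0)*_0G(1,\theta)\bigr)\\
&=G(\theta,f_0)*_1G(f_1,\theta),\\
G(\theta,0)*_0G(1,\theta)&=\bigl(G(f_0,0)*_0G(1,\theta)\bigr)*_1\bigl(G(\theta,0)*_0G(1,f_1)\bigr)\\
&=G(f_0,\theta)*_1G(\theta,f_1).
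\end{align*}
The fourth decomposition is treated symmetrically.
\end{proof}

\begin{proof}[Proof of Proposition \ref{three}]
Let $C$ be the free $3$-category with objects $0,1,2,3$ and the following generators:
\begin{gather*}
u,v\colon0\to1,\qquad w\colon1\to2,\qquad u',v'\colon2\to3,\\
\alpha_0,\alpha_1\colon u\Rightarrow v,\qquad\beta_0,\beta_1\colon u'\Rightarrow v',\\
A\colon\alpha_0*_0w\Rrightarrow\alpha_1*_0w,\qquad A'\colon w*_0\beta_0\Rrightarrow w*_0\beta_1.
\end{gather*}
Clearly $H_5^{\pol}(C)=0$. Regard $C$ as a category enriched in $\omega$-categories. Its endomorphism objects are terminal, $C(i,j)$ is empty for $i>j$, and
$$C(0,1)=C(2,3)=\partial D,\qquad C(1,2)=D_0,\qquad C(0,2)=C(1,3)=D.$$
By the universal property of $C$, the object $C(0,3)$ is the push-out of $C(0,2)\times C(2,3)$ and $C(0,1)\times C(1,3)$ along $C(0,1)\times C(1,2)\times C(2,3)$. Hence $C(0,3)=D\times D$ by Lemma \ref{collapse}. In particular, $C$ has finitely many cells of dimension $\leq3$.

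The homology of $BC$ is computed by the total complex of its bisimplicial nerve, normalized in the nerve direction. This complex has one summand for each sequence $i_0<\dots<i_p$, namely the chains on $\prod_jB(C(i_{j-1},i_j))$ shifted by $p$. Filter it by $i_p-i_0$. The pair $(BD,B\partial D)$ is weakly equivalent to a $2$-disk and its boundary. The graded pieces with $i_p-i_0\leq2$ are thus unshifted copies of $\mathbb Z$ and shifts by one of the chains on a point, on $B\partial D$, and on $(BD,B\partial D)$. Their homology lies in degrees $\leq3$.

The last graded piece is the shift by one of the total cofiber of the square of chain complexes of
$$\xymatrix{B\partial D\times B\partial D\ar[r]\ar[d]&BD\times B\partial D\ar[d]\\
B\partial D\times BD\ar[r]&BD\times BD.}$$
Its homology is $\mathbb Z$, concentrated in degree $5$. Therefore $H_5^{\sing}(C)\cong\mathbb Z$.
\end{proof}

\end{document}
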